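\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\borel}{\mathsf{BOREL}}
\newcommand{\fast}{\mathsf{LOCAL}(O(\log^* n))}
\newcommand{\exptime}{\mathsf{EXPTIME}}
\newcommand{\cls}{\mathsf{C}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fV}{\mathcal{V}}
\newcommand{\fW}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}

\title{Homomorphism Problems on Regular Trees beyond Playability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky proved that a local problem on $\Delta$-regular trees must be \emph{playable} if it has a Borel solution or an $O(\log^* n)$-round distributed algorithm. From this they derived lower bounds for homomorphism problems. We strengthen their theorem: the problem must remain solvable, in the same class, under adversarial boundary conditions on an arbitrary subforest. Playability is the case of a single vertex. We give two applications.
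\begin{enumerate}
\item For every $\Delta\ge3$ we give a graph $H$ on $\Delta+33$ vertices such that every $\Delta$-regular Borel forest has a Borel homomorphism to $H$, while a deterministic distributed algorithm needs $\Omega(\log n)$ rounds to find one. This answers a question of Brandt et al.\ in the negative.
\item For every $\Delta$ above an absolute constant we reduce all local problems with inputs on bounded-degree trees to homomorphism problems on $\Delta$-regular trees. The reduction is an equivalence both for Borel solvability and for solvability in $O(\log^* n)$ rounds. It follows that recognizing the target graphs for either class is $\exptime$-hard.
\end{enumerate}
\end{abstract}

\section{Introduction}

For a finite graph $H$, the \emph{homomorphism problem} $\Pi_H$ asks for a map from a given $\Delta$-regular tree to $H$ that sends edges to edges. We consider this problem in two settings. In distributed computing, one asks whether $\Pi_H$ lies in the class $\fast$. If it does not, then it needs $\Omega(\log n)$ deterministic rounds \cite{CKP}. In descriptive combinatorics, one asks whether $\Pi_H$ lies in the larger class $\borel$, that is, whether every $\Delta$-regular Borel forest has a Borel homomorphism to $H$. Describing these graphs $H$ is a problem of Kechris and Marks \cite[Problem 8.12]{KM}.

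\paragraph{Lower Bounds for Homomorphism Problems}
Marks \cite{Marks} used Borel determinacy to show that $\Pi_H\notin\borel$ when $\chi(H)\le\Delta$. Brandt et al.\ \cite{BCGGRV} turned his argument into a necessary condition for both classes, called playability. It gave them hard targets of chromatic number up to $2\Delta-2$ (see also \cite{HomGraphs}). Their distributed lower bounds were later recovered by round elimination \cite{FixedPoints}. Cs\'oka and Vidny\'anszky \cite{CV} found hard targets of arbitrarily large chromatic number by entropy inequalities. Weilacher \cite{WKneser} found such targets among subgraphs of Kneser graphs, even for hyperfinite forests.

All these targets lie outside $\borel$. Brandt et al.\ asked whether this is unavoidable \cite[Section 7, Problem 3]{BCGGRV}: do $\borel$ and $\fast$ contain the same homomorphism problems? For general local problems the two classes differ \cite{BCGGRV,WHierarchy}. The known examples, however, count neighbors or refer to edge labels. A homomorphism problem can do neither, since a solution may send several neighbors of a vertex to the same place.

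\paragraph{Classification of Local Problems}
On bounded-degree trees, determining the complexity of a local problem is $\exptime$-hard \cite{Chang}, and Reznik \cite{Reznik} recently showed that separating $O(1)$ from $\Theta(\log^* n)$ is undecidable. Both results store information in input labels or in the shape of an irregular tree. On regular trees without inputs neither is available, and there the complexities above $O(\log n)$ can be determined in polynomial time \cite{Regular}. Whether an efficient classification exists for the remaining range is discussed as an open question in \cite[Section 2.3]{BCGGRV}. It is also not known whether the set of Borel targets is decidable \cite{WKneser}.

\section{Our Contributions}

\subsection{Playability with Boundary Conditions}

Let $\Pi=(\Sigma,\fV,(\fE_\alpha)_{\alpha\in[\Delta]})$ be a locally checkable labeling problem (LCL) on $\Delta$-regular trees with a proper $\Delta$-edge coloring. If a color $\alpha$ is missing at a vertex $x$ of an edge-colored forest, then $x$ has a \emph{virtual half-edge} $(x,\alpha)$, which also receives a label.

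\begin{definition}\label{def:play}
Let $\cls$ be $\fast$ or $\borel$. We call $\Pi$ \emph{$\cls$-playable} if there are families $\fA_1,\dots,\fA_\Delta$ of subsets of $\Sigma$ with the following properties.
\begin{enumerate}
\item[(A$^+$)] The following \emph{boundary problem} is in $\cls$. The input is a forest with a proper $\Delta$-edge coloring and a set $S_{x,\alpha}\in\fA_\alpha$ on each virtual half-edge $(x,\alpha)$. The task is to solve $\Pi$ so that no virtual half-edge $(x,\alpha)$ gets a label from $S_{x,\alpha}$.
\item[(B)] If $S,S'\subseteq\Sigma$ are not in $\fA_\alpha$, then $\{a,a'\}\in\fE_\alpha$ for some $a\in S$ and $a'\in S'$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:play}
Let $\cls$ be $\fast$ or $\borel$. An LCL on edge-colored $\Delta$-regular trees is in $\cls$ if and only if it is $\cls$-playable.
\end{theorem}

The substance is in the forward direction. Restricting (A$^+$) to one-vertex forests gives exactly the playability condition, so Theorem~\ref{thm:play} contains \cite[Theorems 4.2 and 4.3]{BCGGRV}. The new condition has two advantages. It depends on the class $\cls$, so it can tell the two classes apart. It also supplies an input, namely the sets $S_{x,\alpha}$, to a problem that has none.

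We use the games of \cite{Marks,BCGGRV}. Running infinitely many copies of one strategy along the orbit of a subgroup is the idea behind the main theorem of \cite{Marks}. We run different strategies along an arbitrary forest. In the distributed setting this needs an ID graph with a Ramsey property.

\subsection{Separating the Two Classes}

Our first application answers the question of Brandt et al.

\begin{theorem}\label{thm:sep}
Let $\Delta\ge3$ and $k\ge\Delta+1$. There is a finite graph $H$ with $\chi(H)=k$ such that, on $\Delta$-regular trees, $\Pi_H$ is in $\borel$ and has deterministic local complexity $\Theta(\log n)$. For $k=\Delta+1$ one can take $|V(H)|=\Delta+33$.
\end{theorem}

Both ranges are optimal. For $\Delta=2$ the two classes contain the same homomorphism problems, namely those with $H$ not bipartite \cite{Paths}. For $k\le\Delta$ there is no Borel solution \cite{Marks}. The problems in Theorem~\ref{thm:sep} are playable and have factor of iid solutions, because they are in $\borel$. Hence neither playability nor the methods of \cite{CV,WKneser} can prove this lower bound. In particular, Theorem~\ref{thm:play} is strictly stronger than its predecessor.

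\subsection{Universality of Homomorphism Problems}

Our second application shows that, for one fixed degree, homomorphism problems are as hard to classify as all local problems on trees.

\begin{theorem}\label{thm:univ}
Fix $\Delta\ge160000$. There is an algorithm that takes an LCL $\Pi$ with inputs, on forests of any maximum degree $D$, and returns a finite graph $H$ with $\chi(H)\le\Delta+1$ such that
\[
\Pi\in\cls\iff \Pi_H\in\cls\text{ on $\Delta$-regular trees}
\]
both for $\cls=\fast$ and for $\cls=\borel$. For fixed $D$ it runs in polynomial time.
\end{theorem}

Thus the set of Borel targets for this one degree is decidable if and only if Borel solvability is decidable for all LCLs on bounded-degree forests. The same holds for $\fast$. We do not settle either decidability question, but we obtain an unconditional lower bound.

\begin{corollary}\label{cor:exp}
Fix $\Delta\ge160000$. On $\Delta$-regular trees, it is $\exptime$-hard to distinguish the graphs $H$ with $\Pi_H\in\fast$ from those with $\Pi_H\notin\borel$.
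\end{corollary}

So for these degrees the problem of Kechris and Marks has no answer that can be tested in polynomial time. Likewise, there is no polynomial-time classification of LCLs without inputs on $\Delta$-regular trees. We have not optimized the constant.

\paragraph{Roadmap}
Section~\ref{sec:prelim} fixes the definitions and the results we quote. Section~\ref{sec:play} proves Theorem~\ref{thm:play}. Sections~\ref{sec:sep} and~\ref{sec:univ} contain the two applications and are independent of each other.

\section{Preliminaries}\label{sec:prelim}

We write $N(S)$ for the set of vertices with a neighbor in $S$. A \emph{distance-$r$ coloring} gives different colors to distinct vertices at distance at most $r$. A \emph{line} is a doubly infinite path.

Let $\Gamma$ be the free product of $\Delta$ copies of $\mathbb Z_2$, and identify its generators with $[\Delta]$. Let $T$ be the tree on $\Gamma$ in which $\gamma$ and $\gamma\alpha$ are joined by an edge of color $\alpha$. Its root is the identity $\mathbf 1$, and $B_r$ is the ball of radius $r$ around the root. For a function $h$ on $\Gamma$ put $h_\gamma(\gamma')=h(\gamma\gamma')$.

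\subsection{Local Problems}

We follow \cite{BCGGRV}. A finite $\Delta$-regular tree is a tree of maximum degree at most $\Delta$, with virtual half-edges added so that each vertex has $\Delta$ half-edges. An LCL $(\Sigma,\fV,\fE)$ asks for a labeling of the half-edges by the finite set $\Sigma$. The multiset of labels at each vertex must be in $\fV$, and the one on each edge must be in $\fE$. On edge-colored trees the edge constraint $\fE_\alpha$ may depend on the color. For $\Pi_H$ we take $\Sigma=V(H)$ and $\fE=E(H)$, and $\fV$ consists of the constant multisets.

An \emph{LCL with inputs} is a tuple $(D,\Sigma_{\rm in},\Sigma_{\rm out},\fV,\fE)$ with $D\ge1$ and finite nonempty alphabets. An instance is a forest of maximum degree at most $D$ with an element of $\Sigma_{\rm in}$ on each half-edge. A solution puts an element of $\Sigma_{\rm out}$ on each half-edge. The multiset of (input, output) pairs at each vertex must be in $\fV$, and the pair of outputs on each edge must be in $\fE$.

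\subsection{The LOCAL Model}

A problem is in $\fast$ if a deterministic algorithm with unique identifiers solves it on $n$-vertex trees in $O(\log^* n)$ rounds. A \emph{rule} computes the output at a vertex from its labeled ball of a fixed radius. Graphs of constant maximum degree $d$ can be $(d+1)$-colored in $O(\log^* n)$ rounds \cite{Linial}. Together with the speedup theorem of \cite{CKP}, this gives the following standard normal form.

\begin{theorem}[\cite{Linial,CKP}]\label{thm:normal}
An LCL on bounded-degree trees, possibly with inputs or an edge coloring, is in $\fast$ if and only if there is $r$ such that, for every $q$, some rule solves it when given any distance-$r$ coloring with $q$ colors. Otherwise it needs $\Omega(\log n)$ deterministic rounds.
\end{theorem}

Such a rule is correct on infinite trees too, since a violated constraint would be visible in a finite subtree. We also need the following familiar fact.

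\begin{lemma}\label{lem:path}
Properly $2$-coloring the interior vertices of a path is not in $\fast$. This holds even if one end is marked and the edges are colored alternately starting from that end.
\end{lemma}
\begin{proof}
Take a rule as in Theorem~\ref{thm:normal} with $q=2r+1$, and a long path with an odd number of edges. Its reflection preserves the edge colors. Choose a vertex $x$ far from the ends and from the middle, and let $x'$ be its mirror image. Color large balls around $x$ and $x'$ symmetrically, and extend greedily to a distance-$r$ coloring. Then $x$ and $x'$ get the same output, although their distance is odd.
\end{proof}

\subsection{Descriptive Combinatorics}

A problem is in $\borel$ if every Borel instance has a Borel solution. For problems on $\Delta$-regular trees it makes no difference whether virtual half-edges are allowed, since infinite trees can be attached to them.

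By \cite{KST}, a Borel graph of maximum degree $d$ has a Borel $(d+1)$-coloring, and each of its Borel independent sets extends to a Borel maximal independent set. Hence it has a Borel $(2d-1)$-edge coloring and finite Borel distance-$r$ colorings. With Theorem~\ref{thm:normal} this gives $\fast\subseteq\borel$ \cite{Bernshteyn}. A Borel forest whose components are finite or are rays has a Borel $2$-coloring, because one can select a vertex from each component in a Borel way.

\section{Playability with Boundary Conditions}\label{sec:play}

Condition (B) forces $\emptyset\in\fA_\alpha$, so the boundary problem contains $\Pi$. This proves the backward direction of Theorem~\ref{thm:play}. For the forward direction we first prepare a space of identifiers for each class, and then give one argument for both.

An \emph{ID graph} $K$ is a countable set with $\Delta$ symmetric irreflexive relations, the \emph{$\alpha$-edges}, such that each vertex lies on an $\alpha$-edge for each $\alpha$. The relations may overlap. Homomorphisms from edge-colored forests to $K$ must preserve colors. Let $Y(K)$ be the space of homomorphisms $T\to K$.

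\subsection{Identifiers in the LOCAL Model}

The next construction uses the hypergraph method of Ne\v{s}et\v{r}il and R\"odl \cite{NR}.

\begin{lemma}\label{lem:ramsey}
For all $r\ge2$ and $m\ge1$ there are finite ID graphs $K^0$ and $K$ such that:
\begin{enumerate}
\item a homomorphism from a properly $\Delta$-edge-colored forest to $K^0$ can be computed in $O(\log^* n)$ rounds;
\item every $h\in Y(K)$ is a distance-$r$ coloring of $T$;
\item in every partition of $V(K)$ into $m$ parts, some part contains a copy of $K^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $q=|B_{2r}|$. The vertices of $K^0$ are the injections $b\colon B_r\to[q]$. Two of them, $b$ and $b'$, form an $\alpha$-edge if $b'(\gamma)=b(\alpha\gamma)$ whenever $\gamma,\alpha\gamma\in B_r$. This is an ID graph.

For (1), attach finite trees to the virtual half-edges so that each original vertex has a full ball of radius $r$. Compute a distance-$2r$ coloring with $q$ colors, and map each original vertex to its colored ball.

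Call a walk \emph{reduced} if consecutive steps have different colors. If $b_0,\dots,b_j$ is a reduced walk in $K^0$ with colors $\alpha_1,\dots,\alpha_j$ and $1\le j\le r$, then
\[
b_j(\mathbf 1)=b_0(\alpha_1\cdots\alpha_j)\ne b_0(\mathbf 1).
\]
So the walk is not closed.

By a theorem of Erd\H{o}s and Hajnal \cite{EH}, there is a finite $|V(K^0)|$-uniform hypergraph with chromatic number greater than $m$ whose incidence graph has no cycle of length at most $2r$. Delete its isolated vertices and put a copy of $K^0$ on each hyperedge. The result $K$ satisfies (3).

If (2) fails, take a shortest nontrivial closed reduced walk in $K$. It has length at most $r$ and repeats no vertex before it closes. If two consecutive steps came from different hyperedges, the incidence graph would have a cycle of length at most $2r$ through their common vertex. So the walk lies in one copy of $K^0$, which is impossible.
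\end{proof}

\subsection{Identifiers in the Borel Setting}

Here $K$ has vertex set $\N$, and every pair of distinct vertices is an $\alpha$-edge for every $\alpha$. Call $h\in Y(K)$ \emph{free} if $h_\gamma\ne h$ for all $\gamma\ne\mathbf 1$. The pairs $\{h,h_\alpha\}$ make the free points into an edge-colored $\Delta$-regular Borel forest. We treat the other points as in \cite{Marks,HomGraphs}.

\begin{lemma}\label{lem:grab}
There is a Borel map $g$ from the non-free points to $[\Delta]$ such that $g(h)=\alpha$ implies $g(h_\alpha)\ne\alpha$, and every orbit of the map $h\mapsto h_{g(h)}$ is eventually periodic.
\end{lemma}
\begin{proof}
Consider the multigraph on the non-free points with an edge $\{h,h_\alpha\}$ of color $\alpha$ for each $h$ and $\alpha$. It has no loops, because $h(\mathbf 1)\ne h(\alpha)$. Each component contains a cycle, possibly of length two, since otherwise its points would be free.

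Choose a Borel maximal family of vertex-disjoint cycles, treating the lengths $2,3,\dots$ in turn, and orient each chosen cycle in a Borel way. On these cycles let $g$ be the color of the outgoing edge. Elsewhere let $g$ be the least color of an edge that leads closer to the chosen cycles.
\end{proof}

To stay away from the non-free points we label the input forest rigidly. The next lemma is a variant of the countable generator theorem of \cite{JKL}.

\begin{lemma}\label{lem:rigid}
Every Borel forest $F$ with a Borel proper $\Delta$-edge coloring has a Borel proper coloring $\iota\colon V(F)\to\N$ such that:
\begin{enumerate}
\item $\iota(x)$ determines the set of edge colors at $x$;
\item no nontrivial automorphism of a component preserves both $\iota$ and the edge colors.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find a countable labeling with (2), since we can then append a proper coloring and the set of edge colors. Assume $V(F)\subseteq2^\N$. Number the vertices of each finite component in lexicographic order.

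On the infinite components choose Borel sets $M_1,M_2,\dots$ in turn, with $M_j$ maximal among the sets that avoid $M_1,\dots,M_{j-1}$ and have pairwise distances at least $2^{j+1}$. A path with $2j$ vertices contains at most $\sum_{i<j}(2j/2^{i+1}+1)<2j$ points of the earlier sets. Hence every vertex is within distance $r_j=2j+2^{j+1}$ of $M_j$.

Label each $y\in M_j$ by $j$ and by the isomorphism type of its edge-colored $r_j$-ball, with every vertex marked by its first $j$ bits. Label the remaining vertices by $0$. A color-preserving isomorphism between two rooted balls is unique. So an automorphism as in (2) preserves the first $j$ bits of every vertex for every $j$, and is the identity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:play}}

Assume that $\Pi\in\cls$. We define an ID graph $K$, a shift-invariant set $Y_0\subseteq Y(K)$, and Borel maps $\Phi_\alpha\colon Y_0\to\Sigma$.
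\begin{itemize}
\item If $\cls=\fast$, take $r\ge2$ from Theorem~\ref{thm:normal}, and take $K^0,K$ from Lemma~\ref{lem:ramsey} with $m=2^{\Delta2^{|\Sigma|}}$. Put $Y_0=Y(K)$. Fix a rule for the palette $V(K)$, and let $\Phi_\alpha(h)$ be its output on the half-edge $(\mathbf 1,\alpha)$ of $T$ colored by $h$. The radius of the rule depends on $K$, but $r$ does not, so there is no circularity.
\item If $\cls=\borel$, take the ID graph on $\N$ and let $Y_0$ be the set of free points. Fix a Borel solution on the forest $Y_0$, and let $\Phi_\alpha(h)$ be the label of the half-edge of color $\alpha$ at $h$.
\end{itemize}
In both cases every $h\in Y_0$ satisfies
\begin{equation}\label{eq:phi}
\{\Phi_1(h),\dots,\Phi_\Delta(h)\}\in\fV
\qquad\text{and}\qquad
\{\Phi_\alpha(h),\Phi_\alpha(h_\alpha)\}\in\fE_\alpha\quad\text{for all }\alpha .
\end{equation}

\paragraph{The Games}
Let $\sigma\in V(K)$, $\alpha\in[\Delta]$ and $S\subseteq\Sigma$. In the game $\mathbb G(\sigma,\alpha,S)$, two players build $h\in Y(K)$ with $h(\mathbf 1)=\sigma$. In round $j=1,2,\dots$, Alice labels the vertices at distance $j$ from the root that lie behind the root's edge of color $\alpha$. Then Bob labels the other vertices at distance $j$. Bob wins if
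\[
h\in Y_0\text{ and }\Phi_\alpha(h)\in S,\qquad\text{or}\qquad h\notin Y_0\text{ and }g(h)=\alpha .
\]
The game is Borel and has countably many moves, so it is determined \cite{Martin}.

Let $\fA^\sigma_\alpha$ be the family of sets $S$ for which Alice has a winning strategy. The tuple $(\fA^\sigma_\alpha)_\alpha$ takes at most $2^{\Delta2^{|\Sigma|}}$ values. So it has a constant value $(\fA_\alpha)_\alpha$ on a set $X\subseteq V(K)$, where $X$ contains a copy of $K^0$ in the distributed case and is infinite in the Borel case.

\paragraph{Condition (B)}
Let $S,S'\notin\fA_\alpha$. Choose an $\alpha$-edge $\sigma\sigma'$ inside $X$, and put $h(\mathbf 1)=\sigma$ and $h(\alpha)=\sigma'$. Removing the edge $\{\mathbf 1,\alpha\}$ splits $T$ into two rooted halves. Label the first by a winning strategy of Bob in $\mathbb G(\sigma,\alpha,S)$, and the second by one in $\mathbb G(\sigma',\alpha,S')$. This can be done level by level, because level $j$ of either half depends only on levels below $j$ of the other.

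Bob wins both plays. If $h\notin Y_0$, then $g(h)=g(h_\alpha)=\alpha$, contrary to Lemma~\ref{lem:grab}. So $\Phi_\alpha(h)\in S$ and $\Phi_\alpha(h_\alpha)\in S'$, and \eqref{eq:phi} gives (B).

\paragraph{Condition (A$^+$)}
Fix a winning strategy of Alice for every $\sigma\in X$, every $\alpha$ and every $S\in\fA_\alpha$. Let $F$ be an instance of the boundary problem. Take a homomorphism $\iota\colon F\to K$ with values in $X$. In the distributed case it comes from Lemma~\ref{lem:ramsey}(1). In the Borel case it comes from Lemma~\ref{lem:rigid} and an injection $\N\to X$.

Attach an infinite branch to each virtual half-edge, so that every component of $F$ grows into a copy of $T$. We extend $\iota$ to the branches by induction on the distance $j$ from $F$. In the branch at $(x,\alpha)$, label the vertices at distance $j$ from $x$ by the $j$-th move of Alice's strategy in $\mathbb G(\iota(x),\alpha,S_{x,\alpha})$, played with root $x$. This move depends only on the labels within distance $j-1$ of $x$, and these are already defined.

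For $x\in V(F)$ let $h^x\in Y(K)$ be the resulting labeling as seen from $x$. It has three properties.
\begin{enumerate}
\item[(i)] If $xy$ is an edge of $F$ of color $\alpha$, then $h^y=(h^x)_\alpha$.
\item[(ii)] If $(x,\alpha)$ is virtual, then $h^x$ is a play of $\mathbb G(\iota(x),\alpha,S_{x,\alpha})$ won by Alice.
\item[(iii)] The restriction of $h^x$ to $B_j$ is determined by the $j$-ball of $x$ in $F$, with its inputs and its values of $\iota$. This follows by induction on $j$.
\end{enumerate}

We claim that $h^x\in Y_0$ for all $x$. Only the Borel case needs an argument. Suppose that $h^x$ is not free. Then no $h^y$ in the component of $x$ is free, so by (ii) each $g(h^y)$ is the color of a real edge at $y$. Follow these edges from $x$. By Lemma~\ref{lem:grab} the walk never backtracks, so its vertices are distinct. By the same lemma, $h^y=h^{y'}$ for two vertices $y\ne y'$ of the walk. Now Lemma~\ref{lem:rigid}(1) lets us read off from $h^y$ the whole labeled component of $F$ rooted at $y$. So an automorphism of this labeled component sends $y$ to $y'$, contrary to Lemma~\ref{lem:rigid}(2).

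Give each half-edge $(x,\alpha)$ the label $\Phi_\alpha(h^x)$. By \eqref{eq:phi} and (i) this solves $\Pi$, and by (ii) it respects the boundary conditions. By (iii) it is Borel in the Borel case, and it takes constantly many rounds after $\iota$ is known in the distributed case. \qed

\medskip
For a homomorphism problem $\Pi_H$ we use (B) in the following form.
\begin{equation}\label{eq:B}
\text{If $H$ has no edge between $S$ and $S'$, then $S\in\fA_\alpha$ or $S'\in\fA_\alpha$.}
\end{equation}
In particular, every independent set of $H$ lies in every $\fA_\alpha$.

\section{$\borel\ne\fast$ for Homomorphism Problems}\label{sec:sep}

Our starting point is the Borel coloring of \cite[Section 5.2]{BCGGRV}, which uses $\Delta$ colors and leaves some lines uncolored. A homomorphism problem cannot demand that the uncolored set consist of lines. We demand instead a certificate that its surroundings are easy to color.

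\begin{definition}\label{def:H}
The graph $H_3$ has the $36$ vertices
\[
(p,q,w)\in\{\mathtt A,\mathtt B_0,\mathtt B_1,\mathtt D\}\times\{\mathtt I,\mathtt Z,*\}\times\{0,1,*\}.
\]
Two vertices $(p,q,w)$ and $(p',q',w')$ are adjacent unless, in one of their two orders, one of the following holds:
\[
\begin{array}{lll}
p=p'\ne\mathtt D,\qquad & q=q'=\mathtt I,\qquad & w=w'\ne*,\\[2pt]
p=\mathtt D\text{ and }p'\in\{\mathtt B_0,\mathtt B_1\},\qquad &
p=\mathtt D\text{ and }q'=*,\qquad &
q=\mathtt Z\text{ and }w'=*.
\end{array}
\]
The graph $H_\Delta$ is obtained by adding vertices $k_4,\dots,k_\Delta$, each adjacent to all other vertices.
\end{definition}

The six conditions exclude loops. The vertices with $p=\mathtt D$ are covered by three independent sets: those with $(q,w)=(\mathtt Z,0)$, those with $q=\mathtt Z$ and $w\ne0$, and those with $q\ne\mathtt Z$. The vertices with $p=\mathtt B_0$ or $p=\mathtt B_1$ can reuse two of these colors, and $p=\mathtt A$ needs one more. Hence $\chi(H_\Delta)\le\Delta+1$.

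\subsection{The Lower Bound}

\begin{proposition}\label{pr:lower}
On $\Delta$-regular trees, $\Pi_{H_\Delta}\notin\fast$.
\end{proposition}
\begin{proof}
Otherwise Theorem~\ref{thm:play} gives families $\fA_\alpha$ whose boundary problem is in $\fast$. We apply it to paths $x_0x_1x_2\dots$ with edges colored $2,3,2,3,\dots$. At every vertex we put $\{k_\alpha\}$ on the half-edge of color $\alpha$, for each $\alpha\ge4$. This forces the path into $H_3$. Virtual half-edges not mentioned below get $\emptyset$. Sets such as $\{q=\mathtt Z\}$ are subsets of $V(H_3)$.

Suppose that $\{w=*\}\in\fA_1$, and put this set on all half-edges of color $1$. Then the coordinate $w$ properly $2$-colors the path, contrary to Lemma~\ref{lem:path}. There is no edge between $\{w=*\}$ and $\{q=\mathtt Z\}$, so \eqref{eq:B} gives $\{q=\mathtt Z\}\in\fA_1$.

Now put $\{q=\mathtt Z\}$ on $(x_0,1)$ and the independent set $\{q=\mathtt I\}$ on $(x_0,3)$. For $i\ge1$ put the independent set $\{p=\mathtt A\}$ on $(x_i,1)$. In any solution $x_0$ has $q=*$. Hence $x_1$ has $p\ne\mathtt D$, and so $p\in\{\mathtt B_0,\mathtt B_1\}$. By induction the same holds for all $x_i$ with $i\ge1$. Thus $p$ properly $2$-colors these vertices, again contrary to Lemma~\ref{lem:path}.
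\end{proof}

\subsection{The Borel Construction}

Let $G$ be a Borel forest of maximum degree at most $3$. Call a Borel partition $V(G)=A\sqcup B\sqcup D$ \emph{good} if
\begin{itemize}
\item $A$ is independent and $G[B]$ has a Borel $2$-coloring;
\item the components of $G[D]$ are lines, and there is no edge between $B$ and $D$.
\end{itemize}
In a good partition a vertex of $D$ has at most one neighbor off its line, and this neighbor is in $A$. The next lemma moves the lines apart. It relies on a feature of the Borel setting: a single cut makes a whole line $2$-colorable.

\begin{lemma}\label{lem:swap}
There is a good partition such that, with $A'=A\cap N(D)$,
\begin{enumerate}
\item every vertex of $A'$ has exactly one neighbor in $D$;
\item every vertex of $B$ with a neighbor in $A'$ also has a neighbor in $A\setminus A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with a Borel maximal independent set $A$. The graph $G-A$ has maximum degree at most $2$. Let $D$ be the union of its lines and let $B$ be the rest. This partition is good.

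For $u\notin A$ let $Y(u)$ be its set of neighbors in $A$. Call $u$ \emph{active} if $Y(u)\ne\emptyset$ and every vertex of $Y(u)$ has a neighbor in $D\setminus\{u\}$. For an active $u$ put
\[
X(u)=\{u\}\cup\bigl(N(Y(u))\cap D\bigr).
\]
The \emph{swap} at $u$ removes $Y(u)$ from $A$, adds $X(u)$ to $A$, and removes from $D$ every line that meets $X(u)$. The new $B$ is the complement of the new $A\cup D$.

Fix a finite Borel distance-$5$ coloring of $G$ and go through its classes once. For each class, swap simultaneously at all its vertices that are currently active.

\emph{The partition stays good.} Let $X$ and $Y$ be the unions of the sets $X(u)$ and $Y(u)$ used in one step. The vertices of $X(u)$ are at distance $0$ or $2$ from $u$, and different centers are at distance at least $6$. Since $G$ is a forest, $X$ is independent. All old $A$-neighbors of $X$ are in $Y$, so the new $A$ is independent.

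The new $B$ has three parts: the old $B$ minus $X$, the removed lines minus $X$, and $Y$. None is adjacent to a surviving line. For $Y$ this holds because all its old $D$-neighbors are in $X$. The second part consists of finite paths and rays and has no edge to the first. So the union of the first two parts has a Borel $2$-coloring. Finally, $Y$ is independent and each of its vertices has at least two neighbors in $X$, hence at most one in the new $B$. So the coloring extends to $Y$.

\emph{No vertex is active at the end.} Suppose that $u$ is. Each vertex of the final $Y(u)$ is an off-line neighbor of a line that was in $D$ throughout, so it was in $A$ throughout. Hence $u$ was never in $A$. In particular, $u$ was not active when its class was treated, although it had a neighbor in $A$.

So at that time $u$ had a neighbor $y\in A$ with no neighbor in $D\setminus\{u\}$. Since $D$ only shrinks, $y$ never acquires such a neighbor. As $u$ is active at the end, some swap at that step or later removed $y$ from $A$. At that swap $y$ had a neighbor in $D$, which must have been $u$. The swap then added $u$ to $A$, a contradiction.

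If (1) failed at a vertex, each of its neighbors in $D$ would be active. A vertex violating (2) would itself be active.
\end{proof}

\begin{proposition}\label{pr:upper}
Every Borel forest of maximum degree at most $\Delta$ has a Borel homomorphism to $H_\Delta$.
\end{proposition}
\begin{proof}
Remove $\Delta-3$ successive Borel maximal independent sets and map them to $k_4,\dots,k_\Delta$. The remaining forest $G$ has maximum degree at most $3$, and we map it to $H_3$.

Take the partition from Lemma~\ref{lem:swap} and put $C=D\cup A'=N(D)$. By Lemma~\ref{lem:swap}(1), each component of $G[C]$ is a single line with pendant leaves from $A'$. Let $M\subseteq D$ be a Borel maximal set with pairwise distances at least $4$ in $G[D]$. Then $G[C\setminus M]$ has finite components, and $N(M)$ is an independent subset of $C$. Extend $N(M)$ to a Borel maximal independent set $I$ of $G[C]$. Put
\[
Z=C\setminus I,\qquad W=N(Z).
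\]
We show that $G[W]$ has finite components, using three observations.
\begin{itemize}
\item We have $W\cap M=\emptyset$, because $N(M)\subseteq I$.
\item We have $W\cap A\subseteq A'\cap I$. Indeed, a vertex $y\in W\cap A$ has a neighbor in $Z\cap D$. So $y\in A'$ and its only neighbor in $C$ is outside $I$. By maximality $y\in I$.
\item Each $u\in W\cap B$ has at most one neighbor in $W$. Indeed, $u$ has a neighbor in $Z$, which must lie in $A'\setminus I$. By Lemma~\ref{lem:swap}(2) it has another in $A\setminus A'$. By the previous item neither is in $W$.
\end{itemize}
So $G[W]$ arises from an induced subgraph of $G[C\setminus M]$ by adding vertices that have degree at most one in $G[W]$. Its components are therefore finite, and it has a Borel $2$-coloring.

Define $p$ from the partition $A,B,D$ and a Borel $2$-coloring of $G[B]$. Let $q$ be $\mathtt I$ on $I$, $\mathtt Z$ on $Z$, and $*$ outside $C$. Let $w$ be the $2$-coloring on $W$, and $*$ outside $W$. None of the six conditions of Definition~\ref{def:H} holds on any edge, so $(p,q,w)$ is a homomorphism to $H_3$.
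\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}

Proposition~\ref{pr:upper} and \cite{Marks} give $\chi(H_\Delta)>\Delta$, so $\chi(H_\Delta)=\Delta+1$. For $k=\Delta+1$ take $H=H_\Delta$.

Let $k>\Delta+1$. By \cite[Corollary 1.4]{CV} or \cite[Corollary 1.7]{WKneser}, there are finite graphs of arbitrarily large chromatic number to which some $3$-regular Borel forest has no Borel homomorphism. Deleting vertices gives such a graph $H'$ with $\chi(H')=k$. Let $H$ be the disjoint union of $H_\Delta$ and $H'$. Then $\Pi_H\in\borel$.

Suppose that $\Pi_H\in\fast$, and take a rule from Theorem~\ref{thm:normal} with $q=|B_r|$. Any two colored balls occur in one distance-$r$ coloring of $T$: place them far apart and extend greedily. So all outputs of the rule on $T$ lie in one component of $H$. Since finite trees can be padded to $T$, one of $\Pi_{H_\Delta}$ and $\Pi_{H'}$ is in $\fast$. This contradicts Proposition~\ref{pr:lower} or the choice of $H'$.

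In both cases Theorem~\ref{thm:normal} gives the lower bound $\Omega(\log n)$. The vertices $(\mathtt A,*,*)$, $(\mathtt B_0,*,*)$ and $(\mathtt B_1,*,*)$ form a triangle, and trees can be $3$-colored in $O(\log n)$ rounds (see \cite[Section 2.2]{BCGGRV}). This gives the upper bound. \qed

\section{Homomorphism Problems Are Universal}\label{sec:univ}

The proof of Theorem~\ref{thm:univ} goes as follows. A homomorphism to $H$ will include a partial coloring with $\Delta-7$ colors, so $\Delta-7$ boundary conditions force a vertex to stay uncolored. Of its other seven half-edges, up to three carry an encoded instance of $\Pi$. The rest force the vertex to report neighbors in prescribed \emph{marker sets} $Z_j$, and these reports spell out the input.

For the converse, a solver must be able to decode any forest unambiguously. We arrange this by coloring the markers last. That is possible because each marker has many neighbors of the same color. The main difficulty is to show that boundary conditions can force such markers, although a homomorphism may identify neighbors. The next lemma handles this.

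\subsection{An Intersection Lemma}

Let $\Gamma'$ be the free product of $2e$ copies of $\mathbb Z_2$, with $e$ \emph{red} and $e$ \emph{blue} generators. Let $\Omega$ be the free part of the shift $\{-1,1\}^{\Gamma'}$. It has full measure for the uniform product measure $\mu$, and the generators make it a $2e$-regular Borel forest.

\begin{lemma}\label{lem:inter}
Suppose that a Borel map assigns to each $x\in\Omega$ a subset $R(x)$ of a fixed finite set, with $|R(x)|\le s$. Suppose that the two sets meet on every red edge and are disjoint on every blue edge. Then $e\le16s^2$.
\end{lemma}
\begin{proof}
We need the standard spectral bound for Bernoulli shifts (compare \cite{LN}), and include a proof. Let $U_\alpha$ be the unitary operator of a generator $\alpha$. We claim that, for $\phi\in L^2(\mu)$ of mean zero and any $e$ of the generators,
\begin{equation}\label{eq:spec}
\frac1e\sum_\alpha|\langle U_\alpha\phi,\phi\rangle|\le\rho\|\phi\|^2,\qquad\text{where }\rho=\frac2{\sqrt e}.
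\end{equation}
The characters $\chi_S$, for finite nonempty $S\subseteq\Gamma'$, are an orthonormal basis of the functions of mean zero, and $U_\alpha\chi_S=\chi_{\alpha S}$. The subtree of the Cayley graph spanned by $S$ has a center, which is a vertex or the midpoint of an edge. Say that $S$ \emph{points to $\alpha$} if the geodesic from the identity to this center starts along the edge $\alpha$. If $S$ does not point to $\alpha$, then $\alpha S$ does.

Let $P_\alpha$ project onto the span of those $\chi_S$ for which $S$ points to $\alpha$. These projections are mutually orthogonal, and $(1-P_\alpha)U_\alpha(1-P_\alpha)=0$. Hence $|\langle U_\alpha\phi,\phi\rangle|\le2\|P_\alpha\phi\|\|\phi\|$, and Cauchy--Schwarz gives \eqref{eq:spec}.

Put $\Omega_a=\{x:a\in R(x)\}$ and $\mu_a=\mu(\Omega_a)$, so that $\sum_a\mu_a\le s$. Apply \eqref{eq:spec} to the indicator of $\Omega_a$ minus $\mu_a$. It shows that the average of $\mu(\Omega_a\cap\alpha\Omega_a)$, over the red or over the blue generators, differs from $\mu_a^2$ by at most $\rho\mu_a$. The blue average is zero, so $\mu_a\le\rho$. The red averages sum to at least $1$. Therefore
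\[
1\le\sum_a(\mu_a^2+\rho\mu_a)\le2\rho s=\frac{4s}{\sqrt e}.\qedhere
\]
\end{proof}

\subsection{The Target Graph}

Fix $\Delta\ge160000$ and $\Pi=(D,\Sigma_{\rm in},\Sigma_{\rm out},\fV,\fE)$. Put $e=1601$. Choose pairwise disjoint sets $Q_1,\dots,Q_{49}\subseteq\{4,\dots,\Delta+1\}$, each of size $2e+2$. This is possible because $49\cdot3204=156996$.

\paragraph{Roles and Gadgets}
There are ten \emph{roles} $\ell$, each with a degree $\delta(\ell)$:
\[
\begin{array}{c|c|c|c}
\ell & \mathsf{start},\ \mathsf{end} & \mathsf{tail},\ \mathsf{head},\ \mathsf{plain}_0,\ \mathsf{plain}_1,\ \mathsf{plain}_2 & \mathsf{term}_0,\ \mathsf{term}_1,\ \mathsf{term}_2\\ \hline
\delta(\ell) & 1 & 2 & 3
\end{array}
\]
Partition $[49]$ into sets $J_\ell$ with $|J_\ell|=7-\delta(\ell)$. The sizes add up, as $2\cdot6+5\cdot5+3\cdot4=49$.

A \emph{type} is a sequence $\tau=(i_1,\dots,i_m)$ of input labels with $0\le m\le D$. Number the types by consecutive integers $n(\tau)$, starting from $D+1$. The word $W_\tau=\ell_0\ell_1\dots\ell_{n(\tau)}$ is given by
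\[
\ell_0=\mathsf{start},\qquad
\ell_j=\begin{cases}\mathsf{term}_{j\bmod3}&\text{if }1\le j\le m,\\ \mathsf{plain}_{j\bmod3}&\text{if }m<j<n(\tau),\end{cases}
\qquad\ell_{n(\tau)}=\mathsf{end}.
\]
Note that $\ell_{j-1}\ne\ell_{j+1}$ for all $j$. Let $\fW$ be the set of nonempty prefixes of these words.

\paragraph{Records}
A \emph{record} is a tuple $(c,c',\nu,R,J,\pi,\kappa,o)$ consisting of
\begin{itemize}
\item colors $c\in[\Delta+1]$ and $c'\in[\Delta-7]\cup\{\bot\}$;
\item a name $\nu\in[\Delta^4]$, a set of names $R\subseteq[\Delta^4]$, and a set $J\subseteq\{0,1,\dots,49\}$;
\item a set $\pi\subseteq\fW$ with $|\pi|\le2$;
\item a sequence $\kappa$ of at most $D$ output labels, and a set $o\subseteq\Sigma_{\rm out}$ with $|o|\le2$.
\end{itemize}
For $j\in[49]$ let $Z_j$ be the set of records with $c\in Q_j$ and $|R|\ge11$. A record \emph{has role} $\ell$ if $c'=\bot$ and $J_\ell\subseteq J$. For the roles $\mathsf{term}_i$ we also require $0\in J$.

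A record with a role $\mathsf{term}_i$ is a \emph{terminal}. A record with role $\mathsf{tail}$ or $\mathsf{head}$ is a \emph{connector}, and $Z_0$ is the set of connectors. A record with any of the eight other roles is \emph{inner}; so terminals are inner.

\paragraph{The Graph $H$}
The vertices of $H$ are the records satisfying the following.
\begin{enumerate}
\item[(V1)] If the record has role $\mathsf{start}$, then the one-letter word $\mathsf{start}$ is in $\pi$.
\item[(V2)] If $W_\tau\in\pi$ for $\tau=(i_1,\dots,i_m)$, then $\kappa=(a_1,\dots,a_m)$ with $\{(i_1,a_1),\dots,(i_m,a_m)\}\in\fV$.
\item[(V3)] If the record is a terminal, $\pi$ contains a word of length $j+1$, and $\kappa$ has a $j$-th entry, then this entry is in $o$.
\end{enumerate}
Two vertices $u,v$ are adjacent if the following hold in both orders.
\begin{enumerate}
\item[(E1)] $c(u)\ne c(v)$, and $c'(u)\ne c'(v)$ unless both are $\bot$.
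\item[(E2)] $R(u)\cap R(v)=\emptyset$, and $\nu(v)\in R(u)$ if $c(v)\le3$.
\item[(E3)] If $v\in Z_j$ with $0\le j\le49$, then $j\in J(u)$.
\item[(E4)] If $w\in\pi(u)$, $v$ has role $\ell$, and $w\ell\in\fW$, then $w\ell\in\pi(v)$.
\item[(E5)] If $u$ and $v$ are inner, then $\kappa(u)=\kappa(v)$.
\item[(E6)] If $u$ is a terminal and $v$ is a connector, then $o(u)\subseteq o(v)$.
\item[(E7)] If $u$ has role $\mathsf{tail}$ and $v$ has role $\mathsf{head}$, then $\{a,b\}\in\fE$ for all $a\in o(u)$ and $b\in o(v)$.
\end{enumerate}
By (E1), $c$ is a proper $(\Delta+1)$-coloring of $H$. For fixed $\Delta$ and $D$, the number of records is polynomial in $|\Sigma_{\rm in}|+|\Sigma_{\rm out}|$, and $H$ can be written down in polynomial time.

It remains to prove the equivalence. Let $\cls$ be either class. The reductions below use only colorings of bounded-degree graphs, rules, and the replacement of vertices by pieces of bounded size or the reverse. Ties are broken by identifiers or by a Borel linear order. All these operations are available in both classes.

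\subsection{From $\Pi_H$ to $\Pi$}

Assume that $\Pi_H\in\cls$, and take families $\fA_\alpha$ from Theorem~\ref{thm:play}. They contain the independent sets $\{c=i\}$ for $i\in[\Delta+1]$ and $\{c'=i\}$ for $i\in[\Delta-7]$.

\begin{claim}\label{cl:marker}
For all $j\in[49]$ and $\alpha\in[\Delta]$, the set $\{v\in V(H):j\notin J(v)\}$ is in $\fA_\alpha$.
\end{claim}
\begin{proof}
By (E3) this set has no edge to $Z_j\cap V(H)$. By \eqref{eq:B} it suffices to show that $Z_j\cap V(H)\notin\fA_\alpha$. Suppose otherwise.

Subdivide every red edge of the forest $\Omega$ once. Since $4e-1\le\Delta-1$, the result has a Borel proper edge coloring with colors from $[\Delta]\setminus\{\alpha\}$. We impose the following boundary conditions.
\begin{itemize}
\item A vertex of $\Omega$ has $\Delta-2e$ virtual half-edges. The one of color $\alpha$ gets $Z_j\cap V(H)$. The other $\Delta-2e-1=\Delta+1-|Q_j|$ get the sets $\{c=i\}$ with $i\notin Q_j$.
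\item A subdividing vertex has $\Delta-2$ virtual half-edges. They get the sets $\{c=i\}$ with $i\ge4$.
\end{itemize}
As $\cls\subseteq\borel$, this instance has a Borel solution. Every vertex of $\Omega$ gets a record outside $Z_j$ with $c\in Q_j$, so its set $R$ has at most $10$ elements. Every subdividing vertex has $c\le3$.

By (E2), the sets $R$ at the ends of a blue edge are disjoint, and those at the ends of a red edge share the name of the subdividing vertex. Lemma~\ref{lem:inter} gives $e\le1600$, a contradiction.
\end{proof}

Let $F$ be an instance of $\Pi$. Order the half-edges at each vertex, which gives the vertex a type $\tau$. Replace the vertex by a path $p_0\dots p_{n(\tau)}$ with intended roles $W_\tau$, where $p_j$ stands for its $j$-th half-edge. Replace each edge of $F$ by a path between the two corresponding terminals whose two interior vertices have intended roles $\mathsf{tail}$ and $\mathsf{head}$. This gives a forest $F^*$ in which a vertex of intended role $\ell$ has degree $\delta(\ell)$. Color its edges properly with five colors.

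A vertex of intended role $\ell$ has $\Delta-\delta(\ell)=(\Delta-7)+|J_\ell|$ virtual half-edges. Put on them the sets $\{c'=i\}$ for $i\in[\Delta-7]$, and the sets from Claim~\ref{cl:marker} for $j\in J_\ell$. Solve the boundary problem in the class $\cls$. Each vertex then has $c'=\bot$ and $J_\ell\subseteq J$. An intended terminal is adjacent to a connector, so it also has $0\in J$ by (E3). Thus every vertex has its intended role.

Consider the path of a vertex of type $\tau=(i_1,\dots,i_m)$. By (V1) and (E4), the set $\pi$ at $p_j$ contains the prefix of $W_\tau$ of length $j+1$. By (E5), the whole path carries one sequence $\kappa$. By (V2) at the last vertex, $\kappa=(a_1,\dots,a_m)$ satisfies the vertex constraint of $\Pi$.

Output $a_j$ on the $j$-th half-edge. By (V3), $a_j$ belongs to the set $o$ at $p_j$. So (E6) and (E7) give the edge constraint. Hence $\Pi\in\cls$.

\subsection{From $\Pi$ to $\Pi_H$}

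Assume that $\Pi\in\cls$, and let $G$ be a forest of maximum degree at most $\Delta$. We assign records to its vertices one field at a time, and apply the terms defined for records to the vertices that carry them.

\paragraph{Colors and Markers}
Let $c$ be a proper $(\Delta+1)$-coloring, and let $\nu$ be a distance-$3$ coloring with $\Delta^4$ colors. Put $P=\{x:c(x)\le3\}$, and let $R(x)$ be the set of names of the neighbors of $x$ in $P$. If $xy$ is an edge, then a neighbor of $x$ and a neighbor of $y$ are distinct and within distance $3$. So (E2) holds. The disjoint sets $Z_1,\dots,Z_{49}$ are now determined. Their union $Z$ is disjoint from $P$.

Put $c'=c$ on $P$. Extend $c'$ greedily, one class of $c$ at a time, first to the vertices outside $P\cup Z$ and only then to $Z$. Each vertex takes the least color in $[\Delta-7]$ not yet used by a neighbor, or $\bot$ if there is none. Then (E1) holds. Put $L=\{x:c'(x)=\bot\}$.

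A vertex of $Z$ has at least $11$ neighbors in $P$, so it sees at most $(\Delta-11)+3<\Delta-7$ colors. Hence $L\cap Z=\emptyset$. Each $x\in L$ was therefore treated before $Z$, and has at least $\Delta-7$ neighbors outside $L\cup Z$. So
\begin{equation}\label{eq:seven}
\text{every vertex of $L$ has at most $7$ neighbors in $L\cup Z$.}
\end{equation}

\paragraph{Roles}
For $j\in[49]$, put $j$ into $J(x)$ exactly when $x$ has a neighbor in $Z_j$. This determines the connectors. Then put $0$ into $J(x)$ exactly when $x$ is adjacent to a connector. So (E3) holds.

The sets $J_\ell$ are disjoint and have at least four elements each. By \eqref{eq:seven}, a vertex has at most one role, and a vertex of role $\ell$ has at most $7-|J_\ell|=\delta(\ell)$ neighbors that have a role. A terminal is adjacent to a connector. Hence the graph $G_{\rm in}$ induced on the inner vertices has maximum degree at most $2$, and its vertices of role $\mathsf{start}$ or $\mathsf{end}$ have degree at most $1$.

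Let $\pi(x)$ be the set of words in $\fW$ that are spelled by the roles along a walk ending at $x$. Such a walk does not backtrack, because $\ell_{j-1}\ne\ell_{j+1}$. So it is the unique path to $x$ from a vertex of role $\mathsf{start}$ in the same component of $G_{\rm in}$. A component has at most two such vertices, so $|\pi(x)|\le2$. Conditions (V1) and (E4) hold by definition.

\paragraph{Decoding an Instance}
A \emph{gadget} of type $\tau$ is a path that spells $W_\tau$. By the degree bounds it is a whole component of $G_{\rm in}$, and each of its terminals is adjacent to exactly one connector.

A \emph{link} is a path of the form terminal, $\mathsf{tail}$, $\mathsf{head}$, terminal, with both ends on gadgets. A connector has at most two neighbors with a role, so any one vertex of a link determines the link. Thus distinct links are vertex-disjoint.

The graph with the gadgets as vertices and the links as edges is a minor of $G$, and hence a forest. For each gadget terminal that is on no link, attach a new leaf to the gadget. The half-edges of a gadget of type $(i_1,\dots,i_m)$ now correspond to its terminals, and we give them the inputs $i_1,\dots,i_m$. The half-edges of the new leaves get a fixed input. This is an instance of $\Pi$, and we solve it in the class $\cls$.

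If a gadget receives the outputs $a_1,\dots,a_m$, put $\kappa=(a_1,\dots,a_m)$ on all its vertices and $o=\{a_j\}$ on its $j$-th terminal. On a connector, let $o$ be the union of the sets $o$ of the adjacent gadget terminals; there are at most two of them. All remaining values of $\kappa$ and $o$ are empty.

On a gadget, $\pi(x)$ contains only the prefix ending at $x$. Off the gadgets, $\pi(x)$ contains no full word $W_\tau$. So (V2) and (V3) hold. Condition (E5) holds because gadgets are components of $G_{\rm in}$, and (E6) holds by definition. Any pair $a,b$ as in (E7) consists of the two outputs on a link, so it lies in $\fE$. We have found a homomorphism $G\to H$. This completes the proof of Theorem~\ref{thm:univ}. \qed

\subsection{Proof of Corollary~\ref{cor:exp}}

By Theorem~\ref{thm:univ} it suffices to prove the following lemma. As in the hardness proofs of \cite{PathsInputs,Chang}, the solver is asked to point to an error in a purported computation.

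\begin{lemma}
Among LCLs with inputs and $D=3$, it is $\exptime$-hard to distinguish those solvable in $O(1)$ rounds from those that have a finite instance with no solution.
\end{lemma}
\begin{proof}
Alternating polynomial space equals $\exptime$ \cite{CKS}. Fix an alternating machine that decides an $\exptime$-complete language in polynomial space and halts on every computation path. We may assume that the initial state is not halting, and that each non-halting state has two moves, numbered $1$ and $2$, for each scanned symbol. Fix an input word, and with it a tape of polynomial length.

A \emph{letter} $(q,h,a,E)$ consists of a non-rejecting state, a head position, a scanned symbol, and a set $E\subseteq\{1,2\}$ of moves that keep the head on the tape. We require $|E|=2,1,0$ when $q$ is universal, existential, accepting, respectively.

A \emph{probe} $(i,q',h',b)$ consists of a cell $i$, a state, a head position, and a symbol for cell $i$. It is \emph{initial} if it agrees with the initial configuration. It \emph{refutes} the letter $(q,h,a,E)$ if $(q',h')\ne(q,h)$, or if $h=i$ and $a\ne b$. If it does not, each move in $E$ updates the probe: the state and head position change, and so does $b$ when $h=i$. There are polynomially many letters and probes.

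\emph{The LCL.} The input on a half-edge is a letter and a direction in $\{0,1,2\}$, where $0$ points to the parent. A non-isolated vertex is \emph{proper} if its half-edges carry one letter $(q,h,a,E)$ and have distinct directions that form the set $E$ or $E\cup\{0\}$. In the first case it is a \emph{root}.

The output on a half-edge repeats the direction and adds a probe or a blank. If exactly one half of an edge has direction $0$, the two additions must agree. A proper vertex \emph{holds} the probe on its half-edge of direction $0$, if there is one. A root must hold an initial probe of its choice. A held probe must refute the letter, or else for some $j\in E$ its update by move $j$ must be on the half-edge of direction $j$. There are no other constraints.

If the machine accepts, an accepting computation tree is a finite instance with no solution. Indeed, a probe passed down from the root always agrees with the true configuration, so it refutes nothing, and it cannot be passed on from a leaf.

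Suppose that the machine rejects, and consider the downward paths from a root. If no initial probe leads to a refutation along such a path, then by induction the path follows a real computation, so its length is bounded. Hence within bounded depth the root finds a refutation, an improper vertex, or an edge with no half of direction $0$. Otherwise its descendants would form an accepting computation tree.

The root sends a suitable probe toward that place, stopping at the first refutation. Paths from different roots share no half-edge, since a proper vertex has at most one parent. All other half-edges are blank. This takes constantly many rounds.
\end{proof}

\section{Concluding Remarks}

Three questions remain open.
\begin{enumerate}
\item Does Theorem~\ref{thm:univ} hold for every $\Delta\ge3$? Most of our constant comes from Lemma~\ref{lem:inter}, but degree $3$ would need a different encoding.
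\item Is membership in $\borel$, or in $\fast$, decidable for LCLs on trees? By Theorem~\ref{thm:univ}, a proof of undecidability for homomorphism problems of large degree may use inputs and irregular trees freely.
\item Weilacher \cite{WHierarchy} showed that LCLs on the free group separate all finite Baire classes. Do homomorphism problems separate them as well?
\end{enumerate}

\end{document}
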